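\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\px}{\partial_x}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Nonlinear stability of periodic waves in the DP equation]{Nonlinear stability of all smooth periodic traveling waves in the Degasperis--Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth periodic traveling wave of the Degasperis--Procesi equation is orbitally stable in $H^3$ with respect to perturbations whose period is any multiple of the period of the wave. Up to a phase modulation, the stability estimate is uniform in the multiple and holds also for localized perturbations on the line. We show in addition that the energy criterion of Geyer and Pelinovsky for co-periodic spectral stability, which they verified near one boundary of the existence region, holds in the whole region. The proofs rest on an explicit combination of five conserved quantities whose Hessian is nonnegative for all Floquet exponents. Its sign is deduced from the reality of the Floquet multipliers of the third-order Lax equation.
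\end{abstract}

\maketitle

\section{Introduction}

The Degasperis--Procesi (DP) equation
\begin{equation}
\label{DP}
u_t-u_{txx}+4uu_x = 3u_xu_{xx}+uu_{xxx}
\end{equation}
was singled out in \cite{dp} by a test of asymptotic integrability. Its Lax pair and its two Hamiltonian structures were found in \cite{dhh,dhh-proc}, and it was justified as a model for shallow water waves in \cite{CL}. Its traveling waves were classified in \cite{Len}.

The smooth solitary waves are spectrally and orbitally stable \cite{LP,LLW1,LLW2,LL}, and their linear asymptotic stability was proved in \cite{DJL}. Much less is known for the smooth periodic waves. Following the study of the Camassa--Holm equation in \cite{GMNP}, Geyer and Pelinovsky \cite{GP} obtained a sufficient condition for spectral stability with respect to co-periodic perturbations. They proved that it holds for waves of small amplitude, checked it numerically for other waves, and left its general validity open. Ehrman and Johnson \cite{EJ} gave sufficient conditions for co-periodic orbital stability in the $b$-family, which contains \eqref{DP}, in terms of the signs of certain Jacobians. We are not aware of a stability result that covers all smooth periodic waves of \eqref{DP}, nor of a nonlinear result for perturbations that are not co-periodic.

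\medskip

{\em Our aim is to prove that all smooth periodic waves of the DP equation are nonlinearly stable under co-periodic, subharmonic, and localized perturbations.}

\medskip

Let $m := u-u_{xx}$ and $v := (4-\px^2)^{-1}u$. On a periodic domain, \eqref{DP} conserves
$$
M = \oint m\,dx = \oint u\,dx, \qquad E = \frac12 \oint m v\,dx, \qquad F = \frac16 \oint u^3\,dx.
$$
Solutions with $m>0$ also conserve \cite{dhh,dhh-proc}
$$
G = \oint m^{1/3}\,dx, \qquad H = \oint \left(1+\frac{m_x^2}{9m^2}\right) m^{-1/3}\,dx.
$$

By a {\em smooth periodic wave} we mean a solution $u=\phi(x-ct)$ with $c>0$ whose profile is smooth, periodic, nonconstant, and satisfies $\phi<c$. Negative speeds are covered by the symmetry $(t,u)\mapsto(-t,-u)$. We denote the fundamental period by $L$ and take $\phi$ even, with its maximum at $x=0$. The profile satisfies
\begin{equation}
\label{quadra}
\phi'^2+U(\phi)=b, \qquad U(\phi):=-\phi^2+\frac{a}{(c-\phi)^2},
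\end{equation}
for some constants $a$ and $b$. By \cite[Lemma 2.1]{GP}, such waves exist exactly for $a\in(0,\frac{27}{256}c^4)$ and $b\in(b_-(a),b_+(a))$, where $b_-(a)$ and $b_+(a)$ are the values of $U$ at its local minimum and its local maximum. For $N\in\N$ we put $\TT_{NL}:=\R/NL\Z$, and for $N=\infty$ we put $\TT_{NL}:=\R$.

The wave is a critical point of the two functionals
\begin{equation}
\label{Lambdas}
\Lambda_1 := cE-F-\frac b4 M, \qquad \Lambda_2 := a^{1/3}H+Ka^{-1/3}G-M, \qquad K:=c^2+b.
\end{equation}
The first was used in \cite{GP} and the second in \cite{EJ,LP}. Let $\cL_1$ and $\cL_2$ be their Hessian operators with respect to $m$ at $\mu:=\phi-\phi''$. Both have negative spectrum. Our first result states that an explicit combination of them has none.

\begin{theorem}
\label{theorem-hessian}
Let $\phi$ be a smooth periodic wave and let
\begin{equation}
\label{Gamma}
\gamma\in\Gamma:=\left(\frac{6c}{(c-\min\phi)^3},\ \frac{6c}{(c-\max\phi)^3}\right).
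\end{equation}
For every $N\in\N$, the operator $\cA_\gamma:=\cL_2-\gamma\cL_1$ is nonnegative in $L^2(\TT_{NL})$ and its kernel is spanned by $\mu'$.
\end{theorem}

In the frame of the wave, the linearization of \eqref{DP} is $w_t=-J\cL w$, where
$$
J:=-(1-\px^2)^{-1}(4-\px^2)\px, \qquad \cL:=c-\phi-3c(4-\px^2)^{-1}.
$$
We recall the main result of \cite{GP}, which is Theorem 1.2 there. For fixed $c>0$ and $L>0$, the waves of period $L$ form a $C^1$ family $a\mapsto\Phi_L(\cdot,a)\in H^\infty(\TT_L)$, $a\in(0,a_L)$, along a $C^1$ curve $b=\mathcal B_L(a)$. Let $\mathcal M_L(a)$ and $\mathcal F_L(a)$ be the values of $M$ and $F$ on this family. The spectrum of $J\cL$ in $L^2(\TT_L)$ is purely imaginary provided that $\mathcal B_L'(a)\neq0$, that $\mathcal F_L/\mathcal M_L^3$ is strictly decreasing, and, when $\mathcal B_L'(a)<0$, that $\mathcal M_L$ is strictly increasing. Our second result shows that both monotonicity conditions always hold. It also removes the restriction $\mathcal B_L'(a)\ne0$ and the restriction to co-periodic perturbations.

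\begin{theorem}
\label{theorem-spectral}
For all $c>0$, $L>0$, and $a\in(0,a_L)$,
\begin{equation}
\label{criterion}
\frac{d}{da}\,\frac{\mathcal F_L(a)}{\mathcal M_L(a)^3}<0 \qquad\mbox{and}\qquad \frac{d}{da}\,\mathcal M_L(a)>0.
\end{equation}
For every smooth periodic wave and every $N\in\N\cup\{\infty\}$, the spectrum of $J\cL$ in $L^2(\TT_{NL})$, with domain $H^1(\TT_{NL})$, is contained in $i\R$.
\end{theorem}

Our main result concerns the nonlinear evolution. We write \eqref{DP} as
\begin{equation}
\label{DP-nonlocal}
u_t+uu_x+\tfrac32\,\px(1-\px^2)^{-1}u^2=0.
\end{equation}
For $N<\infty$ and $s>\frac32$, this equation is locally well-posed in $H^s(\TT_{NL})$ \cite{EY,Yin}. The solution belongs to $C_tH^s\cap C^1_tH^{s-1}$, depends continuously on the data, and persists while its $H^s$ norm is bounded, and its lifespan does not depend on $s$. By approximation, the five functionals above are therefore conserved by $H^3$ solutions with $m>0$. For $N=\infty$, a solution means a $C^1$ solution of \eqref{DP-nonlocal} with $u$ and $u_x$ bounded. Its existence and uniqueness are part of the following statement.

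\begin{theorem}
\label{theorem-nonlinear}
Let $\phi$ be a smooth periodic wave. There are $\delta_0>0$ and $C>0$, depending only on $\phi$, such that the following holds for every $N\in\N\cup\{\infty\}$. If
$$
\delta:=\|u_0-\phi\|_{H^3(\TT_{NL})}\le\delta_0,
$$
then \eqref{DP} has a unique global solution with $u(0,\cdot)=u_0$, and there is a continuous function $\theta:\R\times\TT_{NL}\to\R$, smooth in $x$, such that for all $t\in\R$,
\begin{equation}
\label{modulated}
\big\|u\big(t,\cdot+ct+\theta(t,\cdot)\big)-\phi\big\|_{H^3(\TT_{NL})}+\|\theta_x(t,\cdot)\|_{H^3(\TT_{NL})}\le C\delta
\end{equation}
and $\|\theta(t,\cdot)\|_{L^2(\TT_{NL})}\le C\delta(1+|t|)$. If $N<\infty$, then moreover
\begin{equation}
\label{orbital}
\sup_{t\in\R}\ \inf_{s\in\R}\|u(t,\cdot)-\phi(\cdot-s)\|_{H^3(\TT_{NL})}\le CN\delta.
\end{equation}
\end{theorem}

Several ideas in the proofs come from earlier work.

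\begin{itemize}
\item Higher conserved quantities were used to study subharmonic stability by Nivala and Deconinck \cite{ND} for the KdV equation, by Gallay and Pelinovsky \cite{GaP} for the defocusing NLS equation, and by Chen, Grant, and Pelinovsky \cite{CGP} for the Benjamin--Ono equation. From \cite{GaP} we take the use of an interval of coefficients and of continuation in the amplitude. The closest analogue of Theorem \ref{theorem-hessian} is due to Johnson and Pelinovsky \cite{JP}. It concerns the reduced Ostrovsky equation, a short-wave limit of \eqref{DP}, for which positivity is proved for small amplitudes and observed numerically for large ones.

\item Deng, Johnson, and Lafortune \cite{DJL} construct solutions of the linearized DP equation from products of Lax eigenfunctions. We use this connection in the opposite direction: a null vector of $\cA_\gamma$ yields a linear map on the solutions of the Lax equation. In this way no completeness theorem for squared eigenfunctions is needed.

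\item Estimate \eqref{modulated} is a form of the space-modulated stability of \cite{JNRZ}. For Hamiltonian equations, stability under localized perturbations was proved for plane waves of the Klein--Gordon equation in \cite{BGR}, and for cnoidal waves of the KdV equation by Bukieda and de Rijk \cite{BdR}. The principle that it follows from diffusive spectral stability of the Hessian of a conserved energy is due to \cite{BdR}. Lemma \ref{lem-coercive} below plays the role of that spectral condition. We give a self-contained nonlinear argument, which follows the crests of the wave on $\TT_{NL}$.
\end{itemize}

Since our method uses the Lax equation, it does not apply to the nonintegrable members of the $b$-family. We also do not study how $\delta_0$ and $C$ behave near the peaked and solitary limits.

Section \ref{sec-2} derives the identities that link $\cL_1$ and $\cL_2$. Section \ref{sec-3} treats the Lax equation. Section \ref{sec-4} contains the proof of Theorem \ref{theorem-hessian} and a coercivity estimate that is uniform in $N$. Theorems \ref{theorem-spectral} and \ref{theorem-nonlinear} are proved in Sections \ref{sec-5} and \ref{sec-6}.

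\section{Smooth traveling waves and two energy functionals}
\label{sec-2}

Let $r:=c-\phi>0$, with minimum $r_-=r(0)$ and maximum $r_+$. Equation \eqref{quadra} and its derivative give
\begin{equation}
\label{r-eq}
r^2r'^2=P(r):=r^4-2cr^3+Kr^2-a, \qquad r''=r-c+\mu, \qquad \mu=ar^{-3}.
\end{equation}
The numbers $r_\pm$ are simple roots of $P$, and $P>0$ on $(r_-,r_+)$. From \eqref{r-eq} we get $(4-\px^2)r^2=6cr-2K$. Hence $\nu:=(4-\px^2)^{-1}\phi$ satisfies
\begin{equation}
\label{nu-r}
r^2=c^2-\tfrac12 b-6c\nu.
\end{equation}
In particular, $\nu'(0)=0$ and $\nu''(0)<0$. We write $\nabla$ for the variational derivative with respect to $m$ and put
$$
\cD:=(1-\px^2)(4-\px^2), \qquad\mbox{so that}\qquad m=\cD v.
$$

\begin{lemma}
\label{lem-gradients}
At $m=\mu$ we have
\begin{equation}
\label{gradients}
\nabla\Lambda_1=0, \qquad \nabla\Lambda_2=0, \qquad 3a^{2/3}\nabla G+6\nabla F-(c^2-2b)\nabla M=0.
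\end{equation}
Consequently, $\nabla E$, $\nabla G$, and $\nabla H$ lie in the span of $\nabla M$ and $\nabla F$.
\end{lemma}

\begin{proof}
At the wave, $\nabla M=1$, $\nabla E=\nu$, and $3a^{2/3}\nabla G=r^2$. By \eqref{nu-r},
$$
c(\nu-\nu'')=c\phi-3c\nu=\tfrac12\phi^2+\tfrac14b,
$$
so that $\nabla F=\frac12(1-\px^2)^{-1}\phi^2=c\nu-\frac14b$. This gives the first relation and, together with \eqref{nu-r}, the third. For a general $m>0$, put $\varrho:=(a/m)^{1/3}$. Then
$\Lambda_2=\oint(\varrho_x^2/\varrho+\varrho+K/\varrho)\,dx-M$ and $d\varrho/dm=-\varrho^4/(3a)$, whence
\begin{equation}
\label{grad-2}
\nabla\Lambda_2=\frac{\varrho^2}{3a}\left(2\varrho\varrho_{xx}-\varrho_x^2-\varrho^2+K\right)-1.
\end{equation}
At the wave $\varrho=r$, and the bracket equals $3ar^{-2}$ by \eqref{r-eq}.
\end{proof}

The two Hessian operators are
\begin{equation}
\label{hessians}
\cL_1=(1-\px^2)^{-1}\cL(1-\px^2)^{-1}, \qquad \cL_2=-\px\,\frac{2r}{9\mu^2}\,\px+q,
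\end{equation}
where $q$ is a real smooth function of $(\mu,\mu',\mu'',a,K)$ whose form is not needed. They act on tempered distributions, on which $1-\px^2$ and $4-\px^2$ are bijective. By translation invariance, $\cL_1\mu'=\cL_2\mu'=0$. Perturbations of $m$, $u$, and $v$ will be denoted by $n$, $w$, and $f$, so that $n=(1-\px^2)w=\cD f$ and
\begin{equation}
\label{DL1}
\cD\cL_1n=(4-\px^2)(rw)-3cw.
\end{equation}
The next lemma is the linearized form of the bi-Hamiltonian structure of \cite{dhh,dhh-proc}.

\begin{lemma}
\label{lem-identities}
For a tempered distribution $n$, let $\xi:=w-\frac{r}{3\mu}n$. Then
\begin{align}
\px\cD\cL_1n&=-(3\mu\px+\mu')\xi, \label{id-1}\\
(3\mu\px+2\mu')\cL_2n&=-2\px(1-\px^2)\xi. \label{id-2}
\end{align}
\end{lemma}

\begin{proof}
Let $m>0$ be smooth and $L$-periodic, and put $\Xi:=\varrho+u-c$. Since $(3m\px+m_x)\varrho=0$,
$$
\px\cD\nabla\Lambda_1=cm_x-(4-\px^2)(uu_x)=(c-u)m_x-3mu_x=-(3m\px+m_x)\Xi.
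$$
Since $3m\px+2m_x=3a\varrho^{-1}\px\varrho^{-2}$ as operators, \eqref{grad-2} yields
$$
(3m\px+2m_x)\nabla\Lambda_2=2(\varrho_{xxx}-\varrho_x)-2m_x=-2\px(1-\px^2)\Xi.
$$
At $m=\mu$, the functions $\nabla\Lambda_1$, $\nabla\Lambda_2$, and $\Xi$ vanish, and the variation of $\Xi$ in the direction $n$ is $\xi$. Linearization gives \eqref{id-1} and \eqref{id-2} for smooth $L$-periodic $w$. In view of \eqref{DL1}, these are identities between differential operators applied to $w$, so they hold in general.
\end{proof}

\begin{lemma}
\label{lem-common}
If $n$ is a tempered distribution and $\cL_1n=\cL_2n=0$, then $n\in\CC\mu'$.
\end{lemma}

\begin{proof}
The equation $\cL_2n=0$ shows that $n$ is smooth. By \eqref{id-1}, $\xi=\alpha r$ for a constant $\alpha$. By \eqref{id-2}, $0=\alpha(r'''-r')=\alpha\mu'$. Hence $\xi=0$, which means that
\begin{equation}
\label{w-ode}
rw''=(r-3\mu)w.
\end{equation}
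Inserting \eqref{w-ode} in \eqref{DL1} and using $r''=r-c+\mu$, we find $0=2(r''w-r'w')$. Thus $w$ and $r'$ are two solutions of \eqref{w-ode} with zero Wronskian, and so $w\in\CC r'$.
\end{proof}

For $\kappa\in\R$, let $H^s_\kappa$ be the space of complex functions in $H^s_{\rm loc}(\R)$ that satisfy $n(x+L)=e^{i\kappa}n(x)$, and let $L^2_\kappa:=H^0_\kappa$. Norms and inner products in these spaces are taken over $(0,L)$. For $N\in\N$, there is the orthogonal decomposition
\begin{equation}
\label{Bloch}
H^s(\TT_{NL})=\bigoplus_{j=0}^{N-1}H^s_{2\pi j/N},
\end{equation}
with projections $n\mapsto N^{-1}\sum_{l=0}^{N-1}e^{-il\kappa}n(\cdot+lL)$. All the operators above commute with these projections. By \eqref{hessians}, $\cA_\gamma$ is self-adjoint in $L^2_\kappa$ with domain $H^2_\kappa$, is bounded below, and has compact resolvent.

\section{Floquet multipliers of the Lax equation}
\label{sec-3}

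The spatial part of the Lax pair of \cite{dhh}, evaluated at the wave, is
\begin{equation}
\label{Lax}
\psi'''-\psi'+z\mu\psi=0.
\end{equation}
We take $z>0$ and denote by $\mathcal S_z$ the three-dimensional space of complex solutions. The Floquet multipliers are the eigenvalues of the shift $\psi\mapsto\psi(\cdot+L)$ on $\mathcal S_z$. We begin with a computation of zero-curvature type.

\begin{lemma}
\label{lem-B}
Suppose that the smooth functions $g$ and $\eta$ make both of
\begin{align*}
R_0&:=\px\cD g-6z(3\mu\px+\mu')\eta,\\
R_1&:=z(3\mu\px+2\mu')g-2\px(1-\px^2)\eta
\end{align*}
vanish. Then the operator
$$
B_{g,\eta}:=g\,\px^2+\left(\eta-\tfrac12g'\right)\px+\left(\tfrac16g''-\tfrac23g-\eta'\right)
$$
maps $\mathcal S_z$ into itself.
\end{lemma}

\begin{proof}
Let $\psi\in\mathcal S_z$ and $\Psi=A_2\psi''+A_1\psi'+A_0\psi$. Differentiating three times and eliminating $\psi'''$ by \eqref{Lax}, we obtain $\Psi'''-\Psi'+z\mu\Psi=C_2\psi''+C_1\psi'+C_0\psi$ with
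\begin{align*}
C_2&=A_2'''+2A_2'+3A_1''+3A_0',\\
C_1&=A_1'''+2A_1'+3A_0''+3A_2''-z(3\mu A_2'+2\mu'A_2),\\
C_0&=A_0'''-A_0'-z(3\mu A_2''+3\mu'A_2'+\mu''A_2)-z(3\mu A_1'+\mu'A_1).
\end{align*}
For the coefficients of $B_{g,\eta}$, these become $C_2=0$, $C_1=-R_1$, and $C_0=\frac16R_0-\frac12R_1'$.
\end{proof}

The following lemma is the origin of the interval \eqref{Gamma}.

\begin{lemma}
\label{lem-real}
If $6z^2\in\Gamma$, then $\mathcal S_z$ has a basis $\psi_1,\psi_2,\psi_3$ such that $\psi_j(x+L)=\sigma_j\psi_j(x)$ with $\sigma_j\in\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
The pair $(g,\eta)=(1,-zr)$ satisfies the hypothesis of Lemma \ref{lem-B}, because $3\mu r'+\mu'r=0$ and $\mu'=r'''-r'$. Hence
$$
T:=B_{1,-zr}-\tfrac13=\px^2-zr\px+zr'-1
$$
acts on $\mathcal S_z$ and commutes with the shift. Up to normalization, $T$ is the temporal part of the Lax pair in the moving frame. For $\psi\in\mathcal S_z$,
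$$
(T\psi)'=z(r-c)\psi-zr\psi'', \qquad (T\psi)''=(zr'+z^2r\mu)\psi-zc\psi'-zr'\psi''.
$$
In the coordinates $(\psi(0),\psi'(0),\psi''(0))$, the operator $T$ is therefore the real matrix
$$
\begin{pmatrix}
-1 & -zr_- & 1\\
z(r_--c) & 0 & -zr_-\\
az^2r_-^{-2} & -zc & 0
\end{pmatrix}.
$$
Since $P(r_-)=0$, its characteristic polynomial is
$$
\Delta(s)=s^3+s^2-Kz^2s-c^2z^2-az^4.
$$
The assumption means that $z^2=c/\rho^3$ for some $\rho\in(r_-,r_+)$. Then
$$
\Delta\left(-\frac c\rho\right)=\frac{c^2}{\rho^6}\,P(\rho)>0, \qquad \Delta(0)<0.
$$
Thus $\Delta$ has three distinct real roots, and $T$ has a basis of real eigenfunctions $\psi_j$ with simple eigenvalues. The shift preserves each eigenspace, is invertible, and maps real functions to real functions. It therefore multiplies $\psi_j$ by a nonzero real number.
\end{proof}

\begin{lemma}
\label{lem-nokernel}
If $\gamma\in\Gamma$ and $\kappa\notin\pi\Z$, then $\cA_\gamma$ has trivial kernel in $L^2_\kappa$.
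\end{lemma}

\begin{proof}
Let $n\in H^2_\kappa$ satisfy $\cL_2n=\gamma\cL_1n$. By elliptic regularity, $n$ is smooth. Define $z>0$ by $6z^2=\gamma$ and put
$$
g:=\cL_1n, \qquad \eta:=-\frac{\xi}{6z}.
$$
Then \eqref{id-1} reads $R_0=0$, and \eqref{id-2} with $\cL_2n=6z^2g$ reads $R_1=0$. Hence $B_{g,\eta}\psi_j\in\mathcal S_z$. As $g,\eta\in L^2_\kappa$, the shift multiplies $B_{g,\eta}\psi_j$ by $e^{i\kappa}\sigma_j$. This number is not real, so it is not a Floquet multiplier, and $B_{g,\eta}\psi_j=0$ for $j=1,2,3$. The Wronskian of the $\psi_j$ never vanishes, so all coefficients of $B_{g,\eta}$ are zero. In particular, $\cL_1n=g=0$, and then $\cL_2n=0$. By Lemma \ref{lem-common}, $n\in\CC\mu'\cap L^2_\kappa=\{0\}$.
\end{proof}

\section{Spectral properties of the Hessian operator $\cA_\gamma$}
\label{sec-4}

We now deform the wave to a constant. For $\kappa\notin\pi\Z$ the limiting operator is strictly positive, so no small-amplitude expansion is required.

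\begin{lemma}
\label{lem-positive}
For all $\gamma\in\Gamma$ and $\kappa\in\R$, the operator $\cA_\gamma$ is nonnegative in $L^2_\kappa$, and its kernel is $\CC\mu'\cap L^2_\kappa$.
\end{lemma}

\begin{proof}
First let $\kappa\notin\pi\Z$. Write $\gamma=6c/\rho^3$ with $\rho=\tau r_-+(1-\tau)r_+$ and $\tau\in(0,1)$. Keep $a$, $c$, $\tau$, and $\kappa$ fixed, and let $b$ decrease to $b_-(a)$, with $\gamma$ defined by the same formula. The orbit shrinks to the center of the second-order equation in \eqref{r-eq}. At the center, $r$ and $\mu=c-r$ are constant, and the linear frequency $\omega>0$ satisfies
\begin{equation}
\label{omega}
1+\omega^2=\frac{3\mu}{r}, \qquad 4+\omega^2=\frac{3c}{r}.
\end{equation}
The numbers $L$ and $\gamma$, and the function $r(L\,\cdot)$ with all its derivatives, are continuous in $b$ up to $b_-(a)$, where $L=2\pi/\omega$ and $\gamma=6c/r^3$. The substitution $n(x)=e^{i\kappa y}\tilde n(y)$, $y=x/L$, turns the quadratic forms of $\cA_\gamma$ into a norm-continuous family of forms on $H^1(\R/\Z)$ with uniformly positive leading coefficient. Hence the lowest eigenvalue of $\cA_\gamma$ in $L^2_\kappa$ is continuous in $b$ up to $b_-(a)$.

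At $b=b_-(a)$ the eigenfunctions are $e^{ikx}$ with $k\in\omega(\frac{\kappa}{2\pi}+\Z)$, so that $k\notin\{0,\pm\omega\}$. Put $d(k):=(1+k^2)^2(4+k^2)$. By \eqref{hessians}, \eqref{omega}, and \eqref{id-2}, which persists in the limit, the symbols of $\cL_1$ and $\cL_2$ are
$$
\frac{r(k^2-\omega^2)}{d(k)} \qquad\mbox{and}\qquad \frac{2r}{9\mu^2}(k^2-\omega^2).
$$
Moreover, $\gamma=2d(\omega)/(9\mu^2)$ by \eqref{omega}. The eigenvalues of $\cA_\gamma$ are therefore
$$
\frac{2r}{9\mu^2}\,(k^2-\omega^2)\left(1-\frac{d(\omega)}{d(k)}\right).
$$
They are positive because $d$ increases with $k^2$. By Lemma \ref{lem-nokernel}, the lowest eigenvalue does not vanish for $b>b_-(a)$, so it is positive for the given wave. By continuity in $\kappa$, we have $\cA_\gamma\ge0$ also for $\kappa\in\pi\Z$.

Now let $\cA_\gamma n=0$ with $n\in H^2_\kappa$. Choose $\gamma_1\ne\gamma_2$ in $\Gamma$ with $\gamma_1+\gamma_2=2\gamma$. Since $\cA_{\gamma_1}+\cA_{\gamma_2}=2\cA_\gamma$ and both summands are nonnegative, $\cA_{\gamma_1}n=\cA_{\gamma_2}n=0$. Thus $\cL_1n=\cL_2n=0$, and Lemma \ref{lem-common} applies.
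\end{proof}

Theorem \ref{theorem-hessian} follows from Lemma \ref{lem-positive} and \eqref{Bloch}.

Slow modulations of $\mu'$ have small energy, so the spectral gap of $\cA_\gamma$ in $L^2(\TT_{NL})$ closes as $N\to\infty$. To get a uniform estimate, we separate these modulations from the rest of the perturbation. Fix a real function $\chi\in C_c^\infty(-L,L)$ with $\chi(x)+\chi(x-L)=1$ on $[0,L]$, and let $\Theta$ be the space of functions
\begin{equation}
\label{Theta}
\theta(x)=\sum_{j\in\Z}\theta_j\,\chi(x-jL), \qquad \theta_j\in\CC.
\end{equation}
This space contains the constants. We have $\theta=\theta_j$ near $jL$, and $\theta'=(\theta_j-\theta_{j+1})\chi'(\cdot-jL)$ on $I_j:=[jL,(j+1)L]$. Hence
\begin{equation}
\label{theta-norms}
\|\px^l\theta\|_{L^\infty(I_j)}\le C_l\|\theta'\|_{L^2(I_j)}, \qquad l\ge1.
\end{equation}
We call a pair $(h,\theta)\in H^5_{\rm loc}(\R)\times\Theta$ {\em admissible} if $h'(jL)=0$ for all $j\in\Z$.

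From now on we use the variable $v$, in which the Hessian is local. Indeed, by \eqref{hessians} and \eqref{DL1}, $\cH_\gamma:=\cD\cA_\gamma\cD$ is a symmetric differential operator of order ten with smooth $L$-periodic coefficients, and $\cH_\gamma\nu'=0$. Let $Q_\gamma(f):=\langle\cA_\gamma\cD f,\cD f\rangle$ be its quadratic form on $H^5_\kappa$ or on $H^5(\TT_{NL})$. By \eqref{hessians}, uniformly in $\kappa$,
\begin{equation}
\label{Garding}
Q_\gamma(f)\le C\|f\|_{H^5}^2, \qquad \|f\|_{H^5}^2\le C\big(Q_\gamma(f)+\|f\|_{H^4}^2\big), \qquad f\in H^5_\kappa.
\end{equation}

\begin{lemma}
\label{lem-coercive}
Let $\gamma\in\Gamma$. There is $C>0$ such that for every $N\in\N$ and every $NL$-periodic admissible pair,
\begin{equation}
\label{coercive}
\|h\|_{H^5(\TT_{NL})}^2+\|\theta'\|_{L^2(\TT_{NL})}^2\le C\,Q_\gamma(h-\theta\nu').
\end{equation}
\end{lemma}

\begin{proof}
The projections in \eqref{Bloch} preserve admissibility. It is therefore enough to prove the estimate over one period for admissible pairs with $h,\theta\in H^5_\kappa$, uniformly in $\kappa$.

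{\em Step 1.} We first show that
\begin{equation}
\label{phase-energy}
Q_\gamma(\theta\nu')\le C\|\theta'\|_{L^2}^2, \qquad \theta\in\Theta\cap L^2_\kappa.
\end{equation}
On $[0,L]$ we have $\theta=\theta_0\big(\chi+e^{i\kappa}(1-\chi)\big)$, and we may take $\theta_0=1$. Then $Q_\gamma(\theta\nu')$ is a trigonometric polynomial in $\kappa$. It is nonnegative by Lemma \ref{lem-positive} and vanishes at $\kappa=0$. Hence it is at most $C|e^{i\kappa}-1|^2$, which proves \eqref{phase-energy}.

{\em Step 2.} Suppose that the estimate fails. Then there are numbers $\kappa_k$ and admissible pairs with $h^k,\theta^k\in H^5_{\kappa_k}$ such that
\begin{equation}
\label{normalization}
\|h^k\|_{H^5}^2+\|\px\theta^k\|_{L^2}^2=1, \qquad Q_\gamma(f^k)\to0, \qquad f^k:=h^k-\theta^k\nu'.
\end{equation}
Take $\gamma_1$ and $\gamma_2$ as in the proof of Lemma \ref{lem-positive}. Then $0\le Q_{\gamma_l}(f^k)\le2Q_\gamma(f^k)\to0$ for $l=1,2$. For $\zeta\in C_c^\infty(\R)$, the functions $\zeta^k:=\sum_je^{ij\kappa_k}\zeta(\cdot-jL)$ have bounded norms in $H^5_{\kappa_k}$. The Cauchy--Schwarz inequality for the nonnegative form $Q_{\gamma_l}$ gives
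\begin{equation}
\label{weak}
\int_\R f^k\,\overline{\cH_{\gamma_l}\zeta}\,dx=\langle f^k,\cH_{\gamma_l}\zeta^k\rangle\to0.
\end{equation}
Since $\cH_{\gamma_l}\nu'=0$, the integral in \eqref{weak} does not change if $f^k$ is replaced by $h^k-\vartheta^k\nu'$, where $\vartheta^k:=\theta^k-\theta^k(0)\in\Theta$.

The norms in \eqref{normalization} are the same on every $I_j$. Thus $|h^k|\le C$ and $|\vartheta^k(x)|\le C|x|$ on $\R$. Along a subsequence, $h^k\to h$ in $H^4_{\rm loc}$ and $\vartheta^k\to\vartheta\in\Theta$ in $C^1_{\rm loc}$. The function $f:=h-\vartheta\nu'$ grows at most linearly, and $\cH_{\gamma_1}f=\cH_{\gamma_2}f=0$ by \eqref{weak}. As $\cD$ is injective on tempered distributions, $\cL_1\cD f=\cL_2\cD f=0$. Lemma \ref{lem-common} yields $f=\alpha\nu'$ for a constant $\alpha$, that is, $h=(\vartheta+\alpha)\nu'$. Therefore
$$
0=h'(jL)=\big(\vartheta(jL)+\alpha\big)\nu''(0), \qquad j\in\Z.
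$$
An element of $\Theta$ is determined by its values on $L\Z$, so $\vartheta=-\alpha$ and $h=0$.

{\em Step 3.} We have shown that $\|h^k\|_{H^4}\to0$ and $\|\px\theta^k\|_{L^2}\to0$. By \eqref{phase-energy},
$$
Q_\gamma(h^k)\le2Q_\gamma(f^k)+2Q_\gamma(\theta^k\nu')\to0.
$$
Now \eqref{Garding} gives $\|h^k\|_{H^5}\to0$, which contradicts \eqref{normalization}.
\end{proof}

\section{Energy criterion and spectral stability}
\label{sec-5}

In the next two lemmas, $c$ and $L$ are fixed, the functionals are evaluated over one period of $\phi=\Phi_L(\cdot,a)$, and a dot denotes the derivative in $a$ along $b=\mathcal B_L(a)$. Note that $M>0$ because $\mu>0$.

\begin{lemma}
\label{lem-ratio}
For every $a\in(0,a_L)$, we have $M\dot F\neq3F\dot M$.
\end{lemma}

\begin{proof}
Suppose that equality holds at some $a$. Put $\tau:=\dot M/M$ and $n:=\dot\mu-\tau\mu$. By homogeneity,
$$
\langle\nabla M,n\rangle=\dot M-\tau M=0, \qquad \langle\nabla F,n\rangle=\dot F-3\tau F=0.
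$$
By Lemma \ref{lem-gradients}, $n$ is orthogonal to the gradients of all five functionals.

Equation \eqref{quadra} is invariant under $(\phi,c,a,b)\mapsto(\alpha\phi,\alpha c,\alpha^4a,\alpha^2b)$ for $\alpha>0$. Hence $s\mapsto e^{-\tau s}\Phi_L(\cdot,a+s)$ is a curve of $L$-periodic waves, and its tangent at $s=0$ in the variable $m$ is $n$. Differentiating $\nabla\Lambda_1=\nabla\Lambda_2=0$ along this curve shows that $\cL_1n$ and $\cL_2n$ are linear combinations of the five gradients. Thus $\langle\cA_\gamma n,n\rangle=0$, and $n\in\R\mu'$ by Theorem \ref{theorem-hessian}. Since $n$ is even and $\mu'$ is odd, $n=0$. So $\dot\mu=\tau\mu$ and $\dot\phi=\tau\phi$. The derivative of $r^3\mu=a$ now gives $\tau a(1-3\phi/r)=1$, which is impossible because $\phi$ is not constant.
\end{proof}

\begin{lemma}
\label{lem-mass}
For every $a\in(0,a_L)$, we have $\dot M\neq0$.
\end{lemma}

\begin{proof}
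Put $Y:=a^{-1/3}G=\oint r^{-1}dx$. Pairing \eqref{gradients} with $\mu$ and using homogeneity, we get
\begin{equation}
\label{Euler}
\begin{gathered}
2cE-3F=\tfrac14bM, \qquad Ka^{-1/3}G-a^{1/3}H=3M,\\
a^{2/3}G+18F=(c^2-2b)M.
\end{gathered}
\end{equation}
Suppose that $\dot M=0$ at some $a$. Pairing \eqref{gradients} with $\dot\mu$ gives, at this point,
$$
c\dot E=\dot F, \qquad a^{1/3}\dot H=-Ka^{-1/3}\dot G, \qquad a^{2/3}\dot G=-2\dot F.
$$
The derivatives of the first and third identities in \eqref{Euler} reduce to $\dot bM=-4\dot F$ and $\frac23Y+16\dot F=-2\dot bM$. Hence $\dot F=-Y/12$, $\dot b=Y/(3M)$, and $a^{2/3}\dot G=Y/6$. The derivative of the second identity is then
$$
\frac{Y^2}{3M}-\frac{2KY-3M}{3a}+\frac{KY}{3a}=0.
$$
Equivalently, $\Pi(\bar p)=0$, where
$$
\Pi(p):=3ap^2-Kp+1, \qquad \bar p:=\frac{M}{aY}=\frac{\oint r^{-3}dx}{\oint r^{-1}dx}.
$$

We show that in fact $\Pi(\bar p)<0$. The function $\rho\mapsto P(\rho)/\rho^3$ has derivative $\Pi(\rho^{-2})$. It vanishes at $r_\pm$, has negative slope at $r_+$, and tends to $+\infty$ as $\rho\to\infty$. So the roots of $\Pi$ satisfy $0<p_2<r_+^{-2}<p_1<r_-^{-2}$. In particular, $\bar p>p_2$. By \eqref{r-eq}, $4(\px\sqrt r)^2=P(r)/r^3$, and thus $4\px^2\sqrt r=\sqrt r\,\Pi(r^{-2})$. Integration over a period gives
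$$
\oint(r^{-2}-p_1)\,W(r)\,\frac{dx}{r}=0, \qquad W(\rho):=\rho^{-1/2}-p_2\rho^{3/2}.
$$
The function $W$ is positive and strictly decreasing on $[r_-,r_+]$. With $W_1:=W(p_1^{-1/2})>0$, the factors $r^{-2}-p_1$ and $W(r)-W_1$ have the same sign. Hence
$$
W_1Y(\bar p-p_1)=-\oint(r^{-2}-p_1)\big(W(r)-W_1\big)\frac{dx}{r}<0.
$$
Thus $p_2<\bar p<p_1$ and $\Pi(\bar p)<0$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem-resolvent}
If ${\rm Re}\,\lambda\ne0$, then $J\cL+\lambda:H^1_\kappa\to L^2_\kappa$ is invertible for every $\kappa\in\R$.
\end{lemma}

\begin{proof}
We have $-J\cL w=(rw)'-3\px(1-\px^2)^{-1}(\phi w)$. So $-(J\cL+\lambda)$ is a compact perturbation of the isomorphism $w\mapsto(\px+1)(rw)$, and it suffices to prove injectivity. Let $-J\cL w=\lambda w$. Then $w$ is smooth, since $r>0$, and
$$
\lambda n=\px\cD\cL_1n=-(3\mu\px+\mu')\xi
$$
by \eqref{DL1} and \eqref{id-1}. The adjoint of $-(3\mu\px+\mu')$ is $3\mu\px+2\mu'$. Using \eqref{id-2}, we obtain
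$$
\lambda\langle n,\cL_1n\rangle=\langle\px\cD\cL_1n,\cL_1n\rangle, \qquad
\lambda\langle n,\cL_2n\rangle=-2\langle\xi,\px(1-\px^2)\xi\rangle.
$$
The right-hand sides are purely imaginary, and the inner products on the left are real. As ${\rm Re}\,\lambda\neq0$, these inner products vanish, and $\langle\cA_\gamma n,n\rangle=0$. By Lemma \ref{lem-positive}, $n\in\CC\mu'$. Then $\lambda n=\px\cD\cL_1n=0$, so $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-spectral}]
The two derivatives in \eqref{criterion} are continuous on $(0,a_L)$, and they do not vanish by Lemmas \ref{lem-ratio} and \ref{lem-mass}. By \cite[Lemma 5.6]{GP}, $\mathcal F_L/\mathcal M_L^3$ is strictly decreasing and $\mathcal M_L$ is strictly increasing for $a$ close to $a_L$. This fixes both signs.

For $N<\infty$, the statement about the spectrum follows from Lemma \ref{lem-resolvent} and \eqref{Bloch}. For $N=\infty$, fix $\lambda\notin i\R$. After conjugation by $e^{i\kappa x/L}$, the operators of Lemma \ref{lem-resolvent} act between fixed spaces and depend norm-continuously on $\kappa\in[-\pi,\pi]$. Their inverses are therefore uniformly bounded, and the Bloch transform yields a bounded inverse of $J\cL+\lambda:H^1(\R)\to L^2(\R)$.
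\end{proof}

\section{Nonlinear stability}
\label{sec-6}

Fix $\gamma\in\Gamma$, and regard $\Lambda:=\Lambda_2-\gamma\Lambda_1$ as a functional of $v\in H^5(\TT_{NL})$, $N\in\N$. It has the critical point $\nu$, with second variation $Q_\gamma$. Norms are taken over $\TT_{NL}$, and all constants are independent of $N$. This applies in particular to the embedding $H^1(\TT_{NL})\subset L^\infty$. For a real $NL$-periodic admissible pair, put
$$
\varepsilon(h,\theta):=\big(\|h\|_{H^5}^2+\|\theta'\|_{L^2}^2\big)^{1/2}.
$$

\begin{lemma}
\label{lem-energy}
There are $\varepsilon_0>0$ and $C>0$ such that the following holds whenever $\varepsilon:=\varepsilon(h,\theta)\le\varepsilon_0$. We have $|\theta'|\le\frac12$ and $|h''|\le\frac12|\nu''(0)|$. The function $V$ defined by
\begin{equation}
\label{chart}
V(y+\theta(y))=\nu(y)+h(y)
\end{equation}
satisfies $\cD V>0$ and
\begin{equation}
\label{energy}
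C^{-1}\varepsilon^2\le\Lambda(V)-\Lambda(\nu)\le C\varepsilon^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf p:=(h,h',\dots,h^{(4)},\theta',\dots,\theta^{(5)})$. By \eqref{theta-norms} and Sobolev's embedding, $\|\mathbf p\|_{L^2}+\|\mathbf p\|_{L^\infty}\le C\varepsilon$. Moreover,
\begin{equation}
\label{chain}
(\px^lV)(y+\theta(y))=\left(\frac{1}{1+\theta'(y)}\,\partial_y\right)^l(\nu+h)(y).
\end{equation}
This gives the pointwise claims for small $\varepsilon_0$, since $\cD\nu=\mu>0$.

The density of $\Lambda$ is a quadratic polynomial in $\px^5v$. Its coefficients are smooth functions of $(v,\dots,\px^4v)$ where $m>0$, and do not depend explicitly on $x$. Changing variables and using \eqref{chain}, we obtain
$$
\Lambda(V)=\int_0^{NL}\Big(e_0(y,\mathbf p)+e_1(y,\mathbf p)\,h^{(5)}+e_2(y,\mathbf p)\,(h^{(5)})^2\Big)\,dy,
$$
where the $e_l$ are smooth near $\mathbf p=0$, $L$-periodic in $y$, and independent of $N$. Only derivatives of $\theta$ occur here. By Taylor's formula,
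$$
\Lambda(V)-\Lambda(\nu)=T_1+T_2+\mathcal R,
$$
where $T_1$ is linear in $(h,\theta)$, $T_2$ is quadratic with $|T_2|\le C\varepsilon^2$, and
$$
|\mathcal R|\le C\int_0^{NL}|\mathbf p|\,\big(|\mathbf p|^2+|h^{(5)}|^2\big)\,dy\le C\varepsilon^3.
$$

To identify $T_1$ and $T_2$, let $h$ be smooth and let $V_s$ be defined by \eqref{chart} with $(sh,s\theta)$ in place of $(h,\theta)$. This is a smooth curve in $H^5$ with $V_0=\nu$ and $\partial_sV_s|_{s=0}=h-\theta\nu'$. Since $\nu$ is a critical point, expanding $\Lambda(V_s)$ in $s$ gives
$$
T_1=0, \qquad T_2=\tfrac12Q_\gamma(h-\theta\nu').
$$
These identities do not use admissibility, and they extend to $h\in H^5$ by density. Now \eqref{energy} follows from Lemma \ref{lem-coercive} if $\varepsilon_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-nonlinear}]
We treat $t\ge0$, since negative times are handled in the same way. In Steps 1--3 we take $N<\infty$. Let $u$ be the maximal $H^3$ solution and put $V(t,x):=v(t,x+ct)$. Then $V\in C_tH^5\cap C^1_tH^4$. Equation \eqref{DP} is equivalent to $v_t-v_{txx}+uu_x=0$, that is,
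\begin{equation}
\label{V-eq}
(1-\px^2)V_t=c(V_x-V_{xxx})-(4V-V_{xx})(4V_x-V_{xxx}).
\end{equation}

{\em Step 1: the initial phase.} We have $\|V(0,\cdot)-\nu\|_{H^5}\le C\delta$. Fix $\sigma\in(0,L/2)$ with $\nu''\le\frac12\nu''(0)<0$ on $[-\sigma,\sigma]$. If $\delta_0$ is small, then $V_x(0,\cdot)$ has exactly one zero $x_j=jL+\theta_j$ with $|\theta_j|\le\sigma$ for each $j$, and
$$
|\theta_j|\le C\|V(0,\cdot)-\nu\|_{H^2(jL-\sigma,\,jL+\sigma)}.
$$
The sequence $(\theta_j)$ is $N$-periodic, and $\sum_{j=1}^N\theta_j^2\le C\delta^2$. Define $\theta$ by \eqref{Theta} and then $h$ by \eqref{chart}. The pair is admissible, because $V_x(0,x_j)=\nu'(jL)=0$. We have $\|\theta\|_{H^6}\le C\delta$ and, with $X(y):=y+\theta(y)$,
$$
h=(V(0,\cdot)-\nu)\circ X+(\nu\circ X-\nu).
$$
Hence $\varepsilon(h,\theta)\le C\delta$.

{\em Step 2: motion of the crests.} The function $V_x$ is $C^1$ in $(t,x)$, so its simple zeros continue as $C^1$ functions $x_j(t)=jL+\theta_j(t)$. They define an admissible pair $(h(t),\theta(t))$ as in Step 1, and $\varepsilon(t):=\varepsilon(h(t),\theta(t))$ is continuous. Let $[0,t_*)$ be the largest interval on which the solution and these simple zeros exist and $\varepsilon(t)<\varepsilon_0$. On this interval $m>0$, so $\Lambda$ is conserved. By Lemma \ref{lem-energy},
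\begin{equation}
\label{bootstrap}
\varepsilon(t)\le C\varepsilon(0)\le C\delta\le\tfrac12\varepsilon_0,
\end{equation}
provided that $\delta_0$ is small.

The right-hand side of \eqref{V-eq} vanishes for $V=\nu$. By \eqref{chain}, its value at $y+\theta(t,y)$ is bounded by $C|\mathbf p(t,y)|$. Thus $\|V_t\|_{H^2}\le C\delta$. Since $\theta$ is constant in $y$ near $jL$,
$$
V_{xx}(t,x_j)=\nu''(0)+h_{yy}(t,jL)\le\tfrac12\nu''(0).
$$
We also have $d\theta_j/dt=-V_{tx}(t,x_j)/V_{xx}(t,x_j)$ and $x_{j+1}-x_j\ge L/2$. Sobolev's inequality on disjoint intervals around the points $x_j$ gives
\begin{equation}
\label{speeds}
\sum_{j=1}^N\left|\frac{d\theta_j}{dt}\right|^2\le C\|V_t\|_{H^2}^2\le C\delta^2.
\end{equation}

Suppose that $t_*<\infty$. By \eqref{bootstrap} and \eqref{chain}, the $H^3$ norm of $u$ is bounded on $[0,t_*)$, so the solution extends beyond $t_*$. By \eqref{speeds}, the $x_j(t)$ have limits at $t_*$, and these limits are simple zeros of $V_x(t_*,\cdot)$. They therefore continue beyond $t_*$, and $\varepsilon(t_*)\le\frac12\varepsilon_0$. This contradicts maximality, so $t_*=\infty$.

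{\em Step 3: the estimates.} Since $u(t,x+ct)=(4-\px^2)V(t,x)$ and $\phi=(4-\px^2)\nu$, estimate \eqref{modulated} follows from \eqref{chain}, \eqref{theta-norms}, and \eqref{bootstrap}. The bound on $\|\theta(t,\cdot)\|_{L^2}$ follows from Step 1 and \eqref{speeds}.

For \eqref{orbital}, fix $t$ and put $s:=ct+\theta(t,0)$, $\vartheta:=\theta(t,\cdot)-\theta(t,0)$, and $X(y):=y+ct+\theta(t,y)$. Then
$$
\big(u(t,\cdot)-\phi(\cdot-s)\big)\circ X=\big(u(t,\cdot)\circ X-\phi\big)+\big(\phi-\phi(\cdot+\vartheta)\big).
$$
The last term has $H^3$ norm at most $C(\|\vartheta\|_{L^2}+\|\vartheta'\|_{H^2})$, which is at most $CN\delta$ by Poincar\'e's inequality. Composition with $X^{-1}$ is uniformly bounded on $H^3$, and \eqref{orbital} follows.

{\em Step 4: the line.} Let $N=\infty$. Fix $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $\zeta=1$ near $0$. For $k\in\N$, let $u_0^k$ be the $kL$-periodic function that equals $\phi+\zeta\big(\frac{\cdot}{kL}\big)(u_0-\phi)$ on $[-\frac{kL}{2},\frac{kL}{2}]$. Then $\|u_0^k-\phi\|_{H^3(\TT_{kL})}\le C\delta$. After reducing $\delta_0$, Steps 1--3 provide global solutions $u^k$ and phases $\theta^k$.

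By \eqref{modulated}, the functions $u^k$, $u^k_x$, and $u^k_{xx}$ are bounded uniformly in $(k,t,x)$. By \eqref{DP-nonlocal}, so are $u^k_t$ and $u^k_{tx}$. By Step 1 and \eqref{speeds}, the coefficients $\theta^k_j(t)$ are uniformly bounded at $t=0$ and uniformly Lipschitz in $t$. Along a subsequence, $u^k$, $u^k_x$, and $\theta^k$ with all its $x$-derivatives converge locally uniformly. The operator $\px(1-\px^2)^{-1}$ is a convolution with an integrable kernel, so $u^k_t$ converges locally uniformly as well. The limit $u$ is a $C^1$ solution of \eqref{DP-nonlocal} with initial value $u_0$, and $u$ and $u_x$ are bounded. Estimate \eqref{modulated} and the bound on $\theta$ pass to the limit on every bounded interval by weak lower semicontinuity, and therefore hold on $\R$.

Finally, if $\tilde u$ is another solution with the same initial value, then $w:=u-\tilde u$ satisfies
$$
w_t+uw_x=-\tilde u_xw-\tfrac32\,\px(1-\px^2)^{-1}\big((u+\tilde u)w\big).
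$$
Integration along the characteristics of $u$ gives $\|w(t)\|_{L^\infty}\le C'\int_0^t\|w(t')\|_{L^\infty}\,dt'$, with $C'$ depending on the two solutions. By Gronwall's inequality, $w=0$.
\end{proof}

\end{document}
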